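\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Mbar}{\overline{\ca M}_{g,n}}
\newcommand{\Mtil}{\widetilde{\ca M}_{g,n}}
\newcommand{\Abar}[1]{\overline{\ca A}_g^{\,#1}}
\newcommand{\Atil}{\widetilde{\ca A}_g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setup}[definition]{Setup}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Universal N\'eron models for degenerating abelian varieties}
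\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes constructed a base change $\Mtil\to\Mbar$ which is universal among regular stacks over which the universal jacobian acquires a N\'eron model. We prove that such a base change exists for every semi-abelian degeneration along a normal crossings divisor, in any characteristic, and that it is universal among all reduced locally noetherian stacks. Over an arbitrary toroidal base we give a necessary and sufficient condition for a universal base change to exist. The condition holds for the second Voronoi compactification of $\ca A_g$ for every $g$, and for the perfect cone compactification exactly when $g\le 3$. Two examples show that the first result fails without normal crossings, and fails without semi-abelian reduction.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a reduced algebraic stack, $U\subseteq S$ a dense open, and $A/U$ an abelian scheme. When $S$ is a Dedekind scheme, $A$ has a N\'eron model over $S$. In higher dimension it usually has none, even after blowing up $S$ \cite{Hol19}. For the universal jacobian over $\ca M_{g,n}\subseteq\Mbar$, Holmes \cite{Hol} found a substitute: a regular stack $\Mtil\to\Mbar$, generally not quasi-compact, which carries a N\'eron model and through which every other such regular stack factors.

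His construction is built from dual graphs. It requires that $A$ be the jacobian of a nodal curve, that the smoothing parameters of the nodes form part of a regular system of parameters, and that the test objects be regular. We remove these three restrictions. We then determine exactly which degenerations over toroidal bases admit a universal base change, and apply this to the moduli of abelian varieties.

\subsection{Statements of main results}

We keep the definitions of \cite{Hol}, and add a stronger form of the universal property.

\begin{definition}
A \emph{N\'eron model} of $A$ over $S$ is a smooth separated group algebraic space $N/S$ extending $A$, such that $N(T)\to A(T_U)$ is bijective for every smooth representable $T\to S$.

A morphism of algebraic stacks $f\colon T\to S$ is \emph{N\'eron-model-admitting} if $T$ is regular, $f^{-1}U$ is dense, and $f^*A$ has a N\'eron model over $T$. Such a morphism is \emph{universal} if it is terminal among all of them. It is \emph{strongly universal} if it is still terminal when `regular' is weakened to `reduced and locally noetherian'.
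\end{definition}

\begin{setup}\label{setup}
$S$ is an algebraic stack, locally of finite type over an excellent scheme, with a log regular log structure \cite{Kato}, and $U$ is the open where the log structure is trivial. We are given a semi-abelian scheme $G/S$ of relative dimension $g\ge1$ such that $A=G_U$ is abelian.
\end{setup}

For example, $U\subseteq S$ may be a toroidal embedding, or the complement of a normal crossings divisor in a regular stack.

\begin{theorem}\label{thm:nc}
In Setup \ref{setup}, suppose that $S$ is regular and $S\setminus U$ is a normal crossings divisor. Then a strongly universal N\'eron-model-admitting morphism $\beta\colon\tilde S\to S$ exists.
\end{theorem}

This applies to the jacobian of any nodal curve over $S$ which is smooth over $U$, whatever the singularities of its total space. For $S=\Mbar$ it recovers the main theorem of \cite{Hol}, and shows that the universal property of $\Mtil$ also holds for singular, even non-normal, test objects.

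Now let $S$ be any base as in Setup \ref{setup}. Each geometric point $s$ has a rational polyhedral cone $\sigma_s$ with a lattice $\Lambda_s$, and each $v\in\sigma_s$ determines a stratum of $S$ near $s$. Write $\mu(v)$ for the toric rank of $G$ along that stratum, and put
\[
\tau(v)=\text{the cone spanned by }\{u\in\sigma_s : v-u\in\sigma_s,\ \mu(u)+\mu(v-u)=\mu(v)\}.
\]
A \emph{N\'eron cone} is a subcone of $\sigma_s$ spanned by part $u_1,\dots,u_r$ of a basis of $\Lambda_s$ with $\mu(\sum u_i)=\sum\mu(u_i)$.

\begin{theorem}\label{thm:criterion}
In Setup \ref{setup}, a universal N\'eron-model-admitting morphism exists if and only if $\tau(v)$ is a N\'eron cone for every $s$ and every rational $v\in\sigma_s$. In that case the $\tau(v)$ form a fan, and the universal morphism $\beta\colon\tilde S\to S$ is the toroidal morphism defined by this fan.
\end{theorem}

Whenever $\beta$ exists, it is representable, separated, locally of finite presentation and an isomorphism over $U$. The N\'eron model over $\tilde S$ is of finite type with identity component $\beta^*G$. If $S$ is log smooth over a scheme with trivial log structure, then $\tilde S$ is smooth over that scheme.

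\begin{theorem}\label{thm:Ag}
Let $A$ be the universal principally polarised abelian variety over $\ca A_g$.
\begin{enumerate}
\item For every $g\geq 1$, the second Voronoi compactification has a strongly universal N\'eron-model-admitting morphism $\Atil\to\Abar{\rm Vor}$, and $\Atil$ is smooth over $\bb Z$. The cone of its fan containing a rational form $q$ in its interior is spanned by the orthogonally indecomposable components of $q$.
\item The perfect cone compactification has a universal N\'eron-model-admitting morphism if and only if $g\le3$.
\end{enumerate}
\end{theorem}

Smooth toroidal compactifications of $\ca A_g$ are covered by Theorem \ref{thm:nc}.

One would like a universal morphism for every abelian scheme over a dense open of a regular base. This is false. We give a stable curve with regular total space over a regular surface, degenerating along two tangent branches, whose jacobian has no universal morphism (Proposition \ref{prop:ex1}). We also give an elliptic curve on the complement of a normal crossings divisor which has none (Proposition \ref{prop:ex2}). Here, and in all our non-existence statements, universal morphisms have regular source as in \cite{Hol}.

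\subsection{Comparison to earlier work}

The question of other families of curves is raised in the introduction of \cite{Hol}, where a negative answer is expected in general. Proposition \ref{prop:ex1} confirms this expectation, while Theorem \ref{thm:nc} shows that a normal crossings boundary is enough for a positive answer. A modular description of Holmes's stack by enriched structures is given in \cite{BH}.

Most later work asks whether a N\'eron model exists over a \emph{given} base. For jacobians, criteria were found by Orecchia \cite{Ore18} for normal crossings boundaries, by Poiret \cite{Poi} for a class of bases including all regular ones, and by Holmes, Molcho, Orecchia and Poiret \cite{HMOP} for log regular bases. The last two papers also construct non-separated N\'eron models. For general semi-abelian degenerations along normal crossings divisors, Orecchia \cite{Ore19} proved in characteristic zero that his `toric additivity' is sufficient, and gave a partial converse.

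We need statements of this kind as tools (Proposition \ref{prop:existence} and Corollary \ref{cor:regular}). The condition on toric ranks which appears in them is the weak form of Orecchia's. Since we need it in all characteristics and beyond jacobians, we include proofs.

\subsection{Outline of the paper}

Section \ref{sec:cones} introduces the linear algebra which replaces dual graphs, and section \ref{sec:construction} constructs $\tilde S$. In section \ref{sec:existence} we build the N\'eron model over it. In section \ref{sec:constraints} we use Mumford's construction to constrain any base, however singular, which carries a N\'eron model. Theorems \ref{thm:nc} and \ref{thm:criterion} are proved in section \ref{sec:universal}, and Theorem \ref{thm:Ag} in section \ref{sec:Ag}. Section \ref{sec:examples} contains the two counterexamples.

Cones live in $\bb Q$-vector spaces, and `interior' means relative interior. A trait is the spectrum of a discrete valuation ring.

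\section{Definition and basic properties of monodromy cones}\label{sec:cones}

Until section \ref{sec:examples} we work in Setup \ref{setup}. Let $s$ be a geometric point of a scheme smooth over $S$. Let $P$ be the characteristic monoid at $s$, and set
\[
\Lambda_s=\Hom(P^{\rm gp},\bb Z),\qquad \sigma_s=\Hom(P,\bb Q_{\ge0}).
\]
Choose a chart by $P$ on an \'etale neighbourhood of $s$. The \emph{stratum of $v\in\sigma_s$} is the locus where the invertible elements of $P$ are exactly those killed by $v$.

Let $\hat S=\Spec\hat R$ be the completed strict localisation at $s$, with function field $K$, and let $\hat U$ be the preimage of $U$. Then $\hat S$ is normal, $\hat U$ is regular, and $\ca O(\hat U)^\times/\hat R^\times=P^{\rm gp}$ \cite[4.1, 11.6]{Kato}.

The dual of $A$ extends to a semi-abelian scheme $G'$ \cite[IV.7.1]{MB}. The character groups $Y_x$ of the toric parts of its geometric fibres are the stalks of a constructible sheaf $\underline Y$ \cite[I.2.10]{FC}. Put $Y=Y_s$. We recall the degeneration data of $G_{\hat S}$ from \cite[II.6, III.5, III.10]{FC}.
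\begin{enumerate}
\item[(D1)] There is an extension $\tilde G$ of an abelian scheme over $\hat S$ by a torus $\bb T=\Hom(X,\bb G_m)$, with the same formal completion as $G$, and a period map $\iota\colon Y\to\tilde G(K)$. Each $\iota(y)$ is the product of a point of $\tilde G(\hat R)$ and a point of $\bb T(K)$. The second factor defines a pairing $b\colon Y\times X\to K^\times/\hat R^\times$.
\item[(D2)] A polarisation embeds $Y$ in $X$ with finite index, in such a way that $b$ is symmetric on $Y$ and $b(y,y)\in\hat R$. For $x\in\hat S$ the specialisation map $Y\to Y_x$ is surjective, and its kernel consists of the $y$ for which $b(y,y)$ is a unit at $x$.
\end{enumerate}
In particular $b$ takes values in $P^{\rm gp}$. For $v\in\sigma_s$ we obtain a positive semi-definite form $q_v=v\circ b$ on $Y_{\bb Q}=X_{\bb Q}$, which is linear in $v$. Let $L_v\subseteq Y_{\bb Q}^\vee$ be the annihilator of its radical, and $\mu(v)=\dim L_v$. Semi-definiteness gives
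\begin{equation}\label{eq:L}
L_{u+v}=L_u+L_v .
\end{equation}
By (D2), $\mu(v)$ is the toric rank of $G$ at every point of the stratum of $v$ in $\hat S$, and $q_v$ is definite when $v$ is interior.

It follows that the toric rank is locally constant on strata. So $s$ has an affine \'etale neighbourhood $S_0$, with a chart by $P$, on which the toric rank equals $\mu(v)$ along the whole stratum of each $v$. We call this a \emph{small chart at $s$}. The cones at its geometric points are the faces of $\sigma_s$, with the restricted function $\mu$.

\begin{definition}
Points $u_1,\dots,u_r\in\sigma_s$ are \emph{independent} if $\mu(\sum u_i)=\sum\mu(u_i)$. By \eqref{eq:L} this says that the sum of the $L_{u_i}$ is direct. A point $u\in\sigma_s$ is a \emph{summand} of $v$ if $v-u\in\sigma_s$ and $u,v-u$ are independent.
\end{definition}

Thus $\tau(v)$ is spanned by the summands of $v$. Independence is preserved by positive rescaling, by passing to a subfamily, and by grouping terms. The summands of $v$ lie in the smallest face containing $v$. Hence it is enough to test the condition of Theorem \ref{thm:criterion} on interior points of the cones $\sigma_s$.

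\begin{lemma}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item If the $u_i$ are independent and $v=\sum c_iu_i$ with all $c_i>0$, then every $u_i$ lies in $\tau(v)$.
\item The point $v$ is interior to $\tau(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $c_iu_i$ is a summand of $v$. For (2), choose summands $x_1,\dots,x_n$ with the same linear span as $\tau(v)$. The $v-x_i$ are summands too, and $nv=\sum x_i+\sum(v-x_i)$.
\end{proof}

\begin{definition}
We say that $S$ is \emph{additive} if every $\sigma_s$ is a N\'eron cone. Equivalently, $S$ is regular, its boundary has normal crossings, and the toric rank at each geometric point is the sum of the toric ranks along the branches through that point.
\end{definition}

The following schemes will serve as test objects. Let $S_0$ be a small chart at $s$, and let $\bu=(u_1,\dots,u_r)$ be non-zero lattice points of $\sigma_s$. Define
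\[
S_\bu=S_0\times_{\Spec\bb Z[P]}\Spec\bb Z[P^{\rm gp}][z_1,\dots,z_r],\qquad p\mapsto p\cdot\textstyle\prod_i z_i^{u_i(p)} .
\]
If $\sum u_i$ is interior to $\sigma_s$, then $S_\bu$ has a geometric point $o$ over $s$, given by $z_i\mapsto0$ and $P^{\rm gp}\to\{1\}$.

\begin{lemma}\label{lem:test}
The scheme $S_\bu$ is regular, and the preimage of $S\setminus U$ is the normal crossings divisor $z_1\cdots z_r=0$. If the $u_i$ are independent, then $S_\bu$ is additive.
\end{lemma}
\begin{proof}
The map $P^{\rm gp}\to P^{\rm gp}\oplus\bb Z^r$ is split injective. So $S_\bu$ is log smooth over $S_0$, hence log regular \cite[8.2]{Kato}. Its characteristic monoids are free and the $u_i$ are non-zero, which gives the first claim. A point where $z_i$ vanishes exactly for $i\in I$ maps to the stratum of $\sum_{i\in I}u_i$, which gives the second.
\end{proof}

\section{Construction of the universal morphism}\label{sec:construction}

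In this section we assume that every $\tau(v)$ is a N\'eron cone.

\begin{lemma}\label{lem:fan}
The cones $\tau(v)$, for $v\in\sigma_s$, form a possibly infinite fan $\Sigma_s$.
\end{lemma}
\begin{proof}
Let $\rho$ be a face of $\tau(v)$ and $u$ an interior point of $\rho$. It suffices to show that $\tau(u)=\rho$, since the collection is then closed under taking faces and its members have disjoint interiors. Lemma \ref{lem:tau}(1) gives $\rho\subseteq\tau(u)$.

Suppose first that $\rho=\tau(v)$. By Lemma \ref{lem:tau}(2), a face of $\tau(u)$ containing $v$ contains $\tau(v)$, hence $u$, and so is all of $\tau(u)$. Thus $v$ is interior to $\tau(u)$, and Lemma \ref{lem:tau}(1) gives $\tau(u)\subseteq\tau(v)$.

In general, let $u'$ be the sum of $u$ and the generators of $\tau(v)$ outside $\rho$. Then $\tau(u')=\tau(v)$ by the first case. If $x$ is a summand of $u$, then $x$ and $u-x$ are summands of $u'$, so they lie in $\tau(v)$. Their sum lies in the face $\rho$, so $x\in\rho$.
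\end{proof}

For a small chart $S_0$ at $s$, let $\tilde S_0$ be the pullback to $S_0$ of the toric scheme of $\Sigma_s$ over $\Spec\bb Z[P]$. It is covered by the affine opens
\begin{equation}\label{eq:patch}
S_0\times_{\Spec\bb Z[P]}\Spec\bb Z[\tau^\vee\cap P^{\rm gp}],\qquad\tau\in\Sigma_s .
\end{equation}
As a log scheme, $\tilde S_0$ represents the subfunctor of those fs log morphisms $f\colon T\to S_0$ which send the cone of each geometric point $t$ into a cone of $\Sigma_{f(t)}$. This description is independent of the chart and commutes with smooth base change. So the $\tilde S_0$ descend to a representable morphism $\beta\colon\tilde S\to S$.

\begin{proposition}\label{prop:Stilde}
The morphism $\beta$ is separated, locally of finite presentation, and an isomorphism over $U$. The stack $\tilde S$ is additive, with boundary $\beta^{-1}(S\setminus U)$. If $S$ is log smooth over a scheme with trivial log structure, then $\tilde S$ is smooth over that scheme.
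\end{proposition}
\begin{proof}
The first three properties hold for the toric scheme of any fan in $\sigma_s$. Since $\beta$ is log \'etale, $\tilde S$ is log regular, and it is log smooth if $S$ is. Its cones are the $\tau(v)$, and the toric rank on them is given by $\mu$. These are N\'eron cones, so $\tilde S$ is additive. Finally, a log smooth stack with free characteristic monoids over a trivial log base is smooth.
\end{proof}

\section{Existence of N\'eron models over additive bases}\label{sec:existence}

\begin{proposition}\label{prop:existence}
If $S$ is additive, then $A$ has a N\'eron model of finite type over $S$, with identity component $G$.
\end{proposition}

By uniqueness, N\'eron models descend along smooth covers. We may therefore assume that $S$ is a noetherian scheme with strict normal crossings boundary.

Let $T$ be a strictly local regular $S$-scheme in which the preimage $U_T$ of $U$ is the complement of a normal crossings divisor. Write $Y_T$ for the stalk of $\underline Y$ at its closed point. Let $G[n]^f\subseteq G_T[n]$ be the open and closed subgroup which is finite over $T$ and contains the closed fibre.

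The subgroup $\Hom(Y_T,\boldsymbol\mu_n)$ of the closed fibre of $G'$ lifts uniquely to $T$. The Weil pairing with it defines a homomorphism to a constant group,
\[
\pi_n\colon G_T[n]\to Y_T/n .
\]
The orthogonality theorem says that $\ker\pi_n=G[n]^f$ and that $\pi_n$ is surjective over $U_T$. It holds for every $n\ge1$; see \cite[IX.5.2]{SGA7}, and \cite[\S1]{Ore19} for bases of higher dimension. The maps $\pi_n$ are compatible with $S$-morphisms $T'\to T$, through the specialisation $Y_T\to Y_{T'}$.

\begin{lemma}\label{lem:exponent}
There is an integer $e\geq 1$ which kills $A(U_T)/G(T)$ for every strict localisation $T$ of a smooth $S$-scheme.
\end{lemma}
\begin{proof}
Let $D_i$ be the boundary components of $T$, and $Y_i$ the stalk of $\underline Y$ at the generic point of $D_i$. The map $Y_T\to\bigoplus Y_i$ is injective by (D2), so its cokernel is finite by additivity. Choose $e_1$ killing the component groups of the classical N\'eron models at the generic points of the $D_i$, and $e_2$ killing this cokernel. These groups are unchanged by smooth base change and $S$ has finitely many strata, so $e_1$ and $e_2$ can be chosen independently of $T$. We show that $e=e_1e_2$ works.

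Let $a\in e_1A(U_T)$. Then $a$ extends to a section of $G$ over an open $W\supseteq U_T$ whose complement has codimension at least $2$. We may assume that $W$ misses the intersections of the $D_i$.

The image $F_n$ of $\pi_n$ is an open subgroup scheme of $Y_T/n$. By orthogonality over the strict localisation at a point $x$, its stalk at $x$ is the kernel of $Y_T/n\to Y_x/n$. Over $W$ we therefore have exact sequences, of fppf and of \'etale sheaves respectively,
\begin{gather*}
0\to G[n]^f\to G[n]\to F_n\to0,\\
0\to F_n\to Y_T/n\to\textstyle\bigoplus_i(Y_i/n)_{D_i\cap W}\to0 .
\end{gather*}
By Zariski--Nagata purity $W$ is simply connected, and each $D_i\cap W$ is connected. So $H^1(W,F_n)$ is the cokernel of $Y_T/n\to\bigoplus Y_i/n$, and is killed by $e_2$. Hence the Kummer class of $e_2a$ in $H^1(W,G[n])$ comes from a $G[n]^f$-torsor on $W$.

On a regular scheme, torsors under a finite flat group scheme extend over closed subsets of codimension at least $2$ (\cite[lemme 2]{MBpur}; see also \cite{CS}). So our Kummer class extends to $T$. As $H^1(T,G)=0$, it is the Kummer class of a point of $G(T)$. Thus
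\[
e_2a\in G(T)+nG(W)\qquad\text{for all }n\ge1 .
\]

Let $B\to T$ be a trait with the same function field $K_T$ as $T$. The group $A(K_T)/G(B)$ is finite, because $G_B$ is the identity component of the N\'eron model \cite[7.4/3]{BLR}. The class of $e_2a$ in it is divisible by every $n$, so $e_2a\in G(B)$. By the valuative criterion, the closure of $e_2a(U_T)$ in $G_T$ is proper over $T$. Its geometric fibres are complete subschemes of semi-abelian varieties, so they contain no rational curves. Over a regular base, a rational section of a proper morphism with such fibres extends \cite[proposition 6.2]{GLL}. Therefore $e_2a\in G(T)$.
\end{proof}

\begin{lemma}\label{lem:c}
For every strictly local regular $T$ with normal crossings boundary as above, there is an injective homomorphism
\[
c\colon\big(A(U_T)/G(T)\big)[e]\to Y_T/e,
\]
compatible with $S$-morphisms $T'\to T$.
\end{lemma}
\begin{proof}
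Suppose that $ea\in G(T)$. Multiplication by $e$ on $G$ is quasi-finite, flat and surjective. So there are a finite flat cover $T_1\to T$ and $a_1\in G(T_1)$ with $ea_1=ea$. Two choices of $a_1$ differ, on a scheme finite over $T$, by a section of $G[e]$, and such a section lies in $G[e]^f$. Hence $\pi_e(a-a_1)$ is independent of the choice and descends to the connected scheme $U_T$. Call its value $c(a)$. Additivity and compatibility follow.

If $c(a)=0$, then $a(U_T)$ lies in the image in $G_T$ of $a_1+G[e]^f$. This image is finite over the normal scheme $T$, so $a$ extends to $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Consider the \'etale sheaf $N(T)=A(U_T)$ on smooth $S$-schemes. We must represent it by a smooth separated algebraic space of finite type. The sheaf $\underline Y/e$ is constructible, so we may view it as an \'etale algebraic space of finite presentation over $S$. The maps $c$ are compatible with specialisation. By Lemmas \ref{lem:exponent} and \ref{lem:c} they define a homomorphism $c\colon N\to\underline Y/e$ with kernel $G$.

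Let $\Phi\subseteq\underline Y/e$ be the open subspace given by the image of $c$ on the small \'etale site of $S$. Then $c$ lands in $\Phi$ on all smooth $S$-schemes. Indeed, suppose that $y\in Y_s/e$ is the value of some $c(a)$ at a point over $s$. Then $c(a)=y$ on a scheme which is smooth over the strict localisation at $s$ and has non-empty closed fibre. That scheme has a section, and pulling $a$ back along it gives $y\in\Phi_s$.

Thus $N$ is a $G$-torsor over $\Phi$. It is therefore a smooth group algebraic space of finite type, with identity component $G$.

The zero section of $N$ is an immersion. If it were not closed, there would be a non-zero map from a strictly henselian trait $B$ to $N$ whose generic point maps to the zero section over $U$. Lift this map to an \'etale chart of $N$, and apply the compatibility in Lemma \ref{lem:c} to the tautological section on that chart. We find that the image of $B$ in $\Phi$ is $c(0)=0$. So $B$ maps to the separated scheme $G$, and the map is zero after all. Hence $N$ is separated.
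\end{proof}

\section{Constraints imposed by a N\'eron model}\label{sec:constraints}

\begin{setup}\label{setup:T}
$T=\Spec R$ is strictly local, reduced and noetherian. We are given $f\colon T\to S$ such that $V=f^{-1}U$ is dense and $A_V$ has a N\'eron model $N$ over $T$. We lift $f$ to a small chart at the image $s$ of the closed point. Then $V=\Spec R[1/h]$ for a non-zero-divisor $h$, the image of an interior element of $P$. Let $\mathfrak p_1,\dots,\mathfrak p_m$ be the associated primes of $R/h$.
\end{setup}

N\'eron models are preserved by smooth base change. By a limit argument they are also preserved by localisation and strict localisation.

\subsection{The structure of the base}

\begin{lemma}\label{lem:base}
In Setup \ref{setup:T}:
\begin{enumerate}
\item $R$ is integrally closed in $R[1/h]$;
\item each $R_{\mathfrak p_j}$ is a discrete valuation ring, and an element of $R[1/h]$ lies in $R$ if its order at every $\mathfrak p_j$ is non-negative;
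\item $A(V)/G(T)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\alpha\in R[1/h]$ be integral over $R$. Put $R'=R[\alpha]$, let $R_1$ be the henselisation of $R[t]$ at $(\mathfrak m_R,t)$, and put $R_1'=R'\otimes_RR_1$. In
\[
N(R_1)\to N(R_1')\to A(R_1[1/h])
\]
the composite is bijective, and the second map is injective because $N$ is separated. So the first map is bijective.

Choose \'etale coordinates on $N$ at the identity of the closed fibre. For $C=R_1$ or $R_1'$, they identify the points of $N(C)$ which reduce to the identity at all closed points with $\on{rad}(C)^{\oplus g}$, where $\on{rad}$ is the Jacobson radical. Since $g\ge1$, it follows that $\on{rad}(R_1)=\on{rad}(R_1')$. In particular $t\alpha\in R_1$. By flatness, $t$ acts injectively on $R_1'/R_1=(R'/R)\otimes_RR_1$. So $\alpha\in R_1$, and $\alpha\in R$ by faithful flatness.

(2) Write $\mathfrak p=\mathfrak p_j$ as the annihilator of an element $r$ modulo $h$. Then $r/h\notin R_{\mathfrak p}$ and $(r/h)\mathfrak p\subseteq R$. If $r/h$ preserved $\mathfrak pR_{\mathfrak p}$ it would be integral over $R_{\mathfrak p}$, contradicting (1). So $\mathfrak pR_{\mathfrak p}$ is invertible, and $R_{\mathfrak p}$ is a discrete valuation ring. The second claim holds because the associated primes of $R[1/h]/R$ are the $\mathfrak p_j$.

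(3) The mapping property gives a homomorphism $G_T\to N$. Its determinant on Lie algebras is a unit on $V$, and at each $\mathfrak p_j$ by \cite[7.4/3]{BLR}. By (2) it is a unit, so $G_T\to N$ is \'etale. The kernel is \'etale, separated and trivial over $V$, hence trivial. Thus $G_T$ is open in $N$.

We may assume $V\ne T$. Choose a trait $B\to T$, with function field $K_B$, sending the closed point to the closed point and the generic point into $V$. Suppose that $a\in A(V)=N(T)$ maps into $G(B)\subseteq A(K_B)$. Since $N$ is separated, $a$ then sends the closed point of $T$ into $G_T$, so $a\in G(T)$. Hence $A(V)/G(T)$ embeds in the finite group $A(K_B)/G(B)$.
\end{proof}

The order of vanishing at $\mathfrak p_j$ defines a non-zero lattice point $w_j\in\sigma_s$. We put $w=\sum_jw_j$. A non-zero element of $P$ maps to a non-unit of $R$ which is invertible on $V$. By (2) it has positive order at some $\mathfrak p_j$, so $w$ is interior to $\sigma_s$.

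\subsection{Sections from Mumford's construction}

\begin{definition}
A linear map $\phi\colon\Lambda_s\otimes\bb Q\to Y_{\bb Q}^\vee$ is \emph{bounded} if $\phi(v)\in L_v$ for all $v\in\sigma_s$. For $v$ interior to $\sigma_s$ we set
\[
\tau^+(v)=\{u\in\sigma_s:\phi(u)=0\text{ for every bounded $\phi$ with }\phi(v)=0\}.
\]
\end{definition}

This is the bounded monodromy condition used for log jacobians and log abelian varieties, cf.\ \cite{HMOP}. By \eqref{eq:L} it can be checked on generators of $\sigma_s$. If $u$ is a summand of $v$ and $\phi(v)=0$, then $\phi(u)\in L_u\cap L_{v-u}=0$. Hence
\begin{equation}\label{eq:tauplus}
\tau(v)\subseteq\tau^+(v).
\end{equation}

Call $B\to\hat S$ a \emph{dominating trait} if it is given by an injective local homomorphism from $\hat R$ to a complete discrete valuation ring. For such a $B$, Raynaud's uniformisation is a homomorphism
\[
\on{unif}_B\colon\tilde G(K_B)\to A(K_B)
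\]
with kernel $\iota(Y)$, extending the identification $\tilde G(B)=G(B)$. The next lemma is a standard consequence of Mumford's construction (cf.\ \cite{Mum} and \cite[III.8]{FC}); we spell it out in the form we need.

\begin{lemma}\label{lem:section}
Let $\phi$ be bounded, and scaled so that it is given by a homomorphism $X\to P^{\rm gp}$. Let $\zeta\in\bb T(\hat U)$ be the point obtained from this homomorphism and the chart. Then there is $a\in A(\hat U)$ with $a=\on{unif}_B(\zeta)$ in $A(K_B)$ for every dominating trait $B$.
\end{lemma}
\begin{proof}
We use the following facts from \cite[III.3, III.4, III.7]{FC}. There is a relatively complete model $\tilde{\ca P}\supseteq\tilde G$, which is separated and locally of finite type over $\hat S$. The quotient of its formal completion by $Y$ is the formal completion of a projective scheme $\ca P\supseteq G_{\hat S}$ with generic fibre $A_K$. Over a dominating trait, the quotient map induces $\on{unif}_B$ on rigid generic fibres.

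The model $\tilde{\ca P}$ satisfies a completeness condition. A valuation of the function field of $\tilde G$, non-negative on $\hat R$, has a centre on $\tilde{\ca P}$ provided that for each $x\in X$ there is $y\in Y$ such that it is non-negative on $b(y,x)\chi^x$. Here $\chi^x$ is the character $x$, taken in a trivialisation of $\tilde G$ near the centre of the valuation on the abelian quotient.

Fix $x\in X$. For each of the finitely many generators $v$ of $\sigma_s$, either $q_v(x,x)>0$, or $x$ is in the radical of $q_v$ and $\phi(v)(x)=0$. Taking for $y\in Y$ a large multiple of $x$, we get $b(y,x)\chi^x(\zeta)\in\hat R$.

Given a valuation of $K$ which is non-negative on $\hat R$, compose it with a valuation of the function field of $\tilde G$ centred at $\zeta$ with residue field $K$. The completeness condition applies to the composite. So the given valuation has a centre on the closure $Q$ of $\zeta$ in $\tilde{\ca P}$. Thus $Q$ is a continuous image of the Riemann--Zariski space of $K/\hat R$. It is therefore quasi-compact, and proper over $\hat S$ by the valuative criterion.

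By Grothendieck's existence theorem, the map from the formal completion of $Q$ to that of $\ca P$ comes from a morphism $Q\to\ca P$. Its generic fibre is a point $a\in A(K)$, which extends over the regular scheme $\hat U$ \cite[8.4/6]{BLR}. Every dominating trait $B$ lifts to $Q$, and so $a=\on{unif}_B(\zeta)$.
\end{proof}

\begin{proposition}\label{prop:key}
In Setup \ref{setup:T}, every $w_j$ lies in $\tau^+(w)$.
\end{proposition}
\begin{proof}
Let $\phi$ be bounded. We will find $y\in Y_{\bb Q}$ such that
\begin{equation}\label{eq:key}
\phi(w_j)=q_{w_j}(y,-)\quad\text{for all }j .
\end{equation}
This suffices: if $\phi(w)=0$, then summing over $j$ gives $q_w(y,-)=0$, and $y=0$ because $q_w$ is definite. After scaling $\phi$, take $\zeta$ and $a$ as in Lemma \ref{lem:section}.

Let $S^{\rm sh}$ be the strict localisation of the chart at $s$. Let $T_\infty$ be the strict localisation of $T\times_{S^{\rm sh}}\hat S$ at the point over the closed point of $T$, and let $V_\infty$ be the preimage of $V$. By excellence and Popescu's theorem \cite[Tag 07GC]{Stacks}, $T_\infty$ is a cofiltered limit of strict localisations of smooth $T$-schemes. Lemma \ref{lem:base} applies to each of these. Hence $T_\infty$ is integrally closed in $V_\infty$, and a positive multiple of $a|_{V_\infty}$ lies in $G(T_\infty)$. Since $\on{unif}_B$ is a homomorphism, we may scale $\phi$, $\zeta$ and $a$ together and assume that $a|_{V_\infty}\in G(T_\infty)$.

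Let $\Gamma$ be the normalisation of the closure of $a(\hat U)$ in $G_{\hat S}$. It is finite over that closure, and $\Gamma\to\hat S$ is an isomorphism over $\hat U$. The map $T_\infty\to G_{\hat S}$ factors through the closure, and it lifts to $\Gamma$ because $T_\infty$ is integrally closed in $V_\infty$. Let $\gamma\in\Gamma$ be the image of the closed point. The completion $R'$ of $\ca O_{\Gamma,\gamma}$ is a normal domain dominating $\hat R$.

Over $R'$ the section $a$ extends tautologically to a point of $G(R')=\tilde G(R')$. Call this point $\zeta'$. Choose a dominating trait $B$ whose ring contains and dominates $R'$. Then $\on{unif}_B(\zeta)=a=\on{unif}_B(\zeta')$, so $\zeta=\zeta'\cdot\iota(y)$ for some $y\in Y$.

By (D1), for each $x\in X$ the monomial $\chi^x(\zeta)\,b(y,x)^{-1}$, formed using the chart, is a unit of $R'$. It is then a unit at $\gamma$, hence on $T_\infty$, and hence on $T$ by faithful flatness. Its order at $\mathfrak p_j$ is therefore zero, which is \eqref{eq:key}.
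\end{proof}

\begin{corollary}\label{cor:regular}
In Setup \ref{setup:T}, if $T$ is regular then $w_1,\dots,w_m$ are independent.
\end{corollary}
\begin{proof}
The ring $R$ is factorial. Choose generators $d_j$ of the $\mathfrak p_j$. Each $p\in P$ maps to $\varepsilon(p)\prod d_j^{w_j(p)}$, where $\varepsilon\colon P^{\rm gp}\to R^\times$ is a homomorphism. So $f$ factors through $S_\bw$, with $z_j\mapsto d_j$.

The assertion concerns only the toric ranks of $G_T$, so we may replace $S$ by $S_\bw$. Then $\sigma_s=\bb Q_{\ge0}^m$ with basis $w_1,\dots,w_m$. Suppose that $\psi_j\in L_{w_j}$ and $\sum\psi_j=0$. The linear map $w_j\mapsto\psi_j$ is bounded and kills $w$. By Proposition \ref{prop:key}, all the $\psi_j$ vanish.
\end{proof}

\section{The universal property}\label{sec:universal}

\subsection{Sufficiency}

\begin{proposition}\label{prop:sufficient}
Suppose that every $\tau(v)$ is a N\'eron cone. Then $\beta\colon\tilde S\to S$ is a universal N\'eron-model-admitting morphism. If moreover $\tau^+(v)=\tau(v)$ for every $s$ and every interior $v\in\sigma_s$, then $\beta$ is strongly universal.
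\end{proposition}
\begin{proof}
By Propositions \ref{prop:Stilde} and \ref{prop:existence}, $\beta$ is N\'eron-model-admitting. Let $f\colon T\to S$ be a test object for either universal property. There is at most one lift of $f$ to $\tilde S$, because $T$ is reduced, $f^{-1}U$ is dense, and $\beta$ is representable, separated and an isomorphism over $U$. So local lifts glue. As $\beta$ is locally of finite presentation, we may assume that we are in Setup \ref{setup:T}.

We claim that all the $w_j$ lie in $\tau=\tau(w)$. If $T$ is regular, this follows from Corollary \ref{cor:regular} and Lemma \ref{lem:tau}(1). If $\tau^+(w)=\tau(w)$, it follows from Proposition \ref{prop:key}. By Lemma \ref{lem:base}(2), the map $P^{\rm gp}\to R[1/h]$ then sends $\tau^\vee\cap P^{\rm gp}$ into $R$. This lifts $f$ to the open \eqref{eq:patch}.
\end{proof}

By Lemma \ref{lem:tau}(1) and \eqref{eq:tauplus}, both hypotheses of the proposition follow from the single condition
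\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{for every $s$ and every interior $v\in\sigma_s$, the cone $\tau^+(v)$ is contained in a N\'eron cone which has $v$ in its interior.}\tag{$*$}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nc}]
We check \eqref{eq:star}. Here $\sigma_s$ is spanned by a basis $e_1,\dots,e_n$ of $\Lambda_s$. For $I\subseteq\{1,\dots,n\}$ put $L_I=\sum_{i\in I}L_{e_i}$. Call a partition $(I_k)$ of $\{1,\dots,n\}$ \emph{direct} if the sum of the $L_{I_k}$ is direct. The common refinement of two direct partitions is direct, so there is a finest one, say $I_1,\dots,I_r$.

Let $v=\sum m_ie_i$ with all $m_i>0$. The vectors $v_k=\sum_{i\in I_k}m_ie_i$ are independent and have disjoint supports. So they span a N\'eron cone $\rho$ with $v$ in its interior.

Let $u=\sum\theta_im_ie_i$ lie in $\tau^+(v)$. If $\psi_i\in L_{e_i}$ and $\sum\psi_i=0$, then $e_i\mapsto\psi_i/m_i$ is bounded and kills $v$, so $\sum\theta_i\psi_i=0$. Hence there is a well-defined endomorphism of $\sum_i L_{e_i}$ acting on $L_{e_i}$ as the scalar $\theta_i$. The sum of its eigenspaces is direct, so the level sets of $i\mapsto\theta_i$ form a direct partition. Therefore $\theta_i$ is constant on each $I_k$, and $u\in\rho$.
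\end{proof}

For $S=\Mbar$ the indices $i$ are the edges of the dual graph, and $L_{e_i}$ is spanned by the class of the edge in the first cohomology of the graph. The finest direct partition is then the partition into maximal circuit-connected subsets used in \cite{Hol}.

\subsection{Necessity}

We assume nothing about a universal morphism beyond its definition; in particular it need not be representable or of finite type. The next lemma holds for any abelian scheme over a dense open of a reduced scheme $S$.

Fix a separably closed field $k$. Consider pairs $(T,o)$, where $T\to S$ is a N\'eron-model-admitting morphism of schemes and $o\in T(k)$. Call two pairs \emph{linked} if they are joined by a zigzag of pointed $S$-morphisms between such pairs.

\begin{lemma}\label{lem:linked}
Suppose that $S'\to S$ is universal, and fix a class of linked pairs. There is a strict localisation $Z$ of a smooth chart of $S'$ such that, for every $(T,o)$ in the class, the map $T\to S'$ lifts to a local morphism $T_{(o)}\to Z$ from the strict localisation at $o$. The morphism $Z\to S$ is N\'eron-model-admitting.
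\end{lemma}
\begin{proof}
By uniqueness of factorisations through $S'$, the base points have isomorphic images in $S'(k)$. Lift this image to a $k$-point of a smooth chart, and let $Z$ be the strict localisation there. The required lifts exist by Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Given Lemma \ref{lem:fan} and Proposition \ref{prop:sufficient}, it remains to assume that a universal $S'\to S$ exists and to show that $\tau(v)$ is a N\'eron cone. We may take $v$ to be a non-zero interior lattice point of $\sigma_s$. Universal morphisms are preserved by smooth base change, so we may assume that $S$ is a small chart at $s$.

Let $\bu$ be an independent family of non-zero lattice points. By Lemma \ref{lem:test} and Proposition \ref{prop:existence}, $S_\bu\to S$ is N\'eron-model-admitting. Suppose that $x$ is an interior lattice point of $\sigma_s$ and $nx=\sum c_iu_i$ with $n,c_i$ positive integers. Then the maps
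\begin{equation}\label{eq:link}
S_{(x)}\longleftarrow S_{(nx)}\longrightarrow S_\bu,\qquad z\mapsto z^n,\quad z_i\mapsto z^{c_i},
\end{equation}
link $(S_{(x)},o)$ to $(S_\bu,o)$. Here $(x)$ denotes the family with one member.

Apply Lemma \ref{lem:linked} to the class of $(S_{(v)},o)$. Let $d_1,\dots,d_m$ be prime equations for the boundary components of $Z$, and let $w_1,\dots,w_m\in\sigma_s$ be the corresponding lattice points. They are independent by Corollary \ref{cor:regular}. Write $\tau$ for the cone they span.

\emph{Step 1: $\tau(v)=\tau$.} Let $(S_\bu,o)$ be in our class. Each $d_j$ pulls back to a non-unit which divides a monomial in the $z_i$, hence to a unit times $\prod_iz_i^{a_{ji}}$. Comparing orders along $z_i=0$ gives $u_i=\sum_ja_{ji}w_j$.

For $\bu=(v)$ this expresses $v$ as a combination of all the $w_j$ with positive coefficients, so $\tau\subseteq\tau(v)$. If $u\ne0,v$ is a summand of $v$, take $\bu=(nu,n(v-u))$ with $n$ sufficiently divisible. This gives $u\in\tau$.

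\emph{Step 2: the monoid $\tau\cap\Lambda_s$ is a retract of $\bb N^m$.} Define $\omega\colon\bb Q^m\to\Lambda_s\otimes\bb Q$ by $e_j\mapsto w_j$. By Step 1 and \eqref{eq:link}, $(S_\bw,o)$ is in our class. Its exponents form a matrix $E$ with entries in $\bb N$ and $\omega E=\omega$. Likewise, for every interior lattice point $x$ of $\tau$, the pair $(S_{(x)},o)$ is in our class and gives an exponent vector $a(x)\in\bb N^m$.

Suppose that $x=\omega(c)$ with $c\in\bb Q_{>0}^m$, and choose $n\geq 1$ with $nc$ integral. From \eqref{eq:link} we get two lifts to $Z$ of the map $S_{(nx)}\to S'$ near $o$, with exponent vectors $na(x)$ and $nE(c)$. Two lifts define a map to the fibre product of the smooth chart with itself over $S'$. Both projections are smooth, so they induce bijections on the geometric branches of the reduced boundary, compatibly with their equations. Hence $E(c)$ is a permutation of $a(x)$.

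Thus $E$ takes only finitely many values on $\omega^{-1}(x)\cap\bb Q^m_{>0}$, and so it kills $\ker\omega$. Write $E=\epsilon\omega$, with $\epsilon$ linear on the span of $\tau$. Then $\omega\epsilon=\on{id}$ and $\epsilon(\tau)\subseteq\bb Q_{\ge0}^m$. Moreover $\epsilon$ is integral on the interior lattice points of $\tau$, and these generate the lattice in its span. So $\epsilon$ maps $\tau\cap\Lambda_s$ into $\bb N^m$.

\emph{Step 3.} Let $x$ be an irreducible element of the monoid $\tau\cap\Lambda_s$. Since $x=\omega\epsilon(x)$ and no $w_j$ is zero, $\epsilon(x)$ is a basis vector $e_j$, and $x=w_j$. The irreducible elements generate the monoid, and $\epsilon$ sends them to distinct basis vectors. So they form part of a basis of $\Lambda_s$. They are also a subfamily of the independent family $\bw$. Hence $\tau$ is a N\'eron cone.
\end{proof}

\section{The universal abelian variety}\label{sec:Ag}

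Let $\Sigma$ be an admissible fan of positive semi-definite forms on $\bb Z^g$. The toroidal compactification $\Abar{\Sigma}$ is log smooth over $\bb Z$ and carries a semi-abelian extension of the universal abelian variety. See \cite[IV.5]{FC}, and also \cite{AB,KKN} for fans which are not smooth.

At a geometric point $s$, the group $Y$ is a quotient of $\bb Z^g$. The map $v\mapsto q_v$ identifies $\sigma_s$ with a cone of $\Sigma$ whose interior consists of definite forms on $Y$, and identifies $\Lambda_s$ with the integer-valued bilinear forms in its span. Every cone of $\Sigma$ occurs in this way. A principal level structure only rescales the lattice, and does not affect what follows.

The interior of a second Voronoi cone consists of all forms with a given Delaunay decomposition. A perfect cone is spanned by the squares of the minimal vectors of a definite form on the dual lattice. The two fans coincide for $g\le3$, and the perfect cones in rank $g$ include those of smaller rank. See \cite{AB,MV} for these facts.

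We will use the theorem of Eichler and Kneser \cite{Eic,Kne}: a positive definite lattice $(Y,q)$ is the orthogonal sum of indecomposable sublattices $Y_1,\dots,Y_r$, and these sublattices are unique up to order. Write $q_k$ for the pullback of $q|_{Y_k}$ along the projection $Y\to Y_k$. These are the \emph{components} of $q$, and $q=\sum q_k$.

The last part of the next proof is the observation that a Voronoi cell determines its form up to one scalar on each component. Uniqueness statements of this kind are known in the theory of parallelohedra, cf.\ \cite{MRS}.

\begin{lemma}\label{lem:voronoi}
Let $S=\Abar{\rm Vor}$, and let $q$ be interior to $\sigma_s$. The components of $q$ span a N\'eron cone $\rho\subseteq\sigma_s$, and $\tau^+(q)\subseteq\rho$.
\end{lemma}
\begin{proof}
For $\lambda_k>0$, the Delaunay decomposition of $\sum\lambda_kq_k$ is the product of those of the $Y_k$. It does not depend on the $\lambda_k$, so $\rho\subseteq\sigma_s$. The $q_k$ are independent, and $\sum\lambda_kq_k$ is integer-valued exactly when each term is. So $\rho$ is a N\'eron cone.

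Consider the Voronoi cell
\[
\ca V=\{c\in Y_{\bb R}:2q(c,y)\le q(y,y)\text{ for all }y\in Y\}.
\]
For a vertex $c$ of $\ca V$, let $\Delta_c$ be the set of $y$ for which equality holds. It is the vertex set of a maximal Delaunay cell through $0$, so it spans $Y_{\bb Q}$. Every interior $q'\in\sigma_s$ has the same Delaunay cells as $q$. Hence there is a unique linear form $\phi_c(q')$ such that
\begin{equation}\label{eq:delaunay}
2\phi_c(q')(y)\le q'(y,y)\ \text{ for all }y\in Y,\ \text{ with equality for }y\in\Delta_c .
\end{equation}
The equalities show that $\phi_c$ is linear in $q'$. By continuity \eqref{eq:delaunay} holds on all of $\sigma_s$. Applying it to $\pm y$, with $y$ in the radical of $q'$, shows that $\phi_c$ is bounded.

The map $q'\mapsto\phi_c(q')-q'(c,-)$ is therefore bounded, and it vanishes at $q$. Now fix $q'\in\tau^+(q)$. Then $\phi_c(q')=q'(c,-)$, and so
\[
q'(c-y/2,\,y)=0\qquad\text{for every vertex $c$ and every }y\in\Delta_c .
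\]
Suppose that $y$ defines a facet of $\ca V$. As $c$ runs over the vertices of this facet, we have $y\in\Delta_c$, and the vectors $c-y/2$ span the hyperplane $q(-,y)=0$. Hence $q'(-,y)=\lambda\,q(-,y)$ for some $\lambda\ge0$. In other words, $y$ is an eigenvector of the $q$-self-adjoint operator $q^{-1}q'$.

The facet vectors generate $Y$, because any two translates of $\ca V$ in the Voronoi tiling are joined by a chain of tiles with common facets. So $Y$ is the orthogonal sum of its intersections with the eigenspaces. By Eichler--Kneser, each $Y_k$ lies in a single eigenspace. Thus $q'=\sum\lambda_kq_k$ with $\lambda_k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ag}]
Lemma \ref{lem:voronoi} verifies \eqref{eq:star} and shows that $\tau(q)=\rho$. So (1) follows from Propositions \ref{prop:sufficient} and \ref{prop:Stilde}. This also proves (2) for $g\le3$.

For $g\ge4$, consider the perfect cone $\sigma$ attached to the root lattice $Y^\vee=D_4$. It is spanned by the twelve forms $(x_i\pm x_j)^2$ with $1\le i<j\le4$. For each of the three partitions $\{i,j\}\sqcup\{k,l\}$ of $\{1,2,3,4\}$ we have
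\[
q:=2(x_1^2+x_2^2+x_3^2+x_4^2)=(x_i+x_j)^2+(x_i-x_j)^2+(x_k+x_l)^2+(x_k-x_l)^2 .
\]
This writes a form of rank $4$ as a sum of four forms of rank $1$. So all twelve generators are summands of $q$, and $\tau(q)=\sigma$. Forms of rank $1$ are extremal among semi-definite forms, so $\sigma$ has twelve extremal rays, while $\dim\sigma\le10$. It is not a N\'eron cone, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Two worked examples}\label{sec:examples}

Both examples start from the curve in the worked example of \cite{Hol}. This is the universal deformation, over $S_0=\Spec\bb C[[\ell_1,\ell_2]]$, of a stable $2$-pointed curve formed by two rational components meeting in two nodes. The nodes have smoothing parameters $\ell_1$ and $\ell_2$. Its jacobian $J$ is an elliptic curve over $\ell_1\ell_2\ne0$, and has toric rank $1$ at every boundary point. Corollary \ref{cor:regular} therefore gives:
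\begin{equation}\label{eq:one}
\parbox{0.82\textwidth}{if $Z$ is strictly local and $Z\to S_0$ is N\'eron-model-admitting for $J$, then $\ell_1\ell_2$ has at most one prime factor on $Z$, up to units.}
\end{equation}

\subsection{A boundary without normal crossings}

Let $S=\Spec\bb C[[x,y]]$, and pull the curve back along $(\ell_1,\ell_2)=(y,\,y-x^2)$. The result is a stable curve with regular total space, smooth over $U=\{y(y-x^2)\ne0\}$.

\begin{proposition}\label{prop:ex1}
The jacobian of this curve has no universal N\'eron-model-admitting morphism.
\end{proposition}
\begin{proof}
Define $f_1,f_2\colon\Spec\bb C[[a,b]]\to S$ by
\[
f_1^*(x,y)=(ab,\,a^2),\qquad f_2^*(x,y)=(ab,\,a).
\]
In both cases the preimage of the boundary is the regular divisor $a=0$. So both maps are N\'eron-model-admitting, by Proposition \ref{prop:existence}. The trait $(x,y)=(0,t^2)$ factors through both, so they are linked at their closed points.

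If a universal morphism exists, then $f_1$ and $f_2$ factor through a scheme $Z$ as in Lemma \ref{lem:linked}. By \eqref{eq:one}, $y$ and $y-x^2$ are, up to units, positive powers of a single prime $d$ on $Z$. In particular $d$ divides $x$. Since $f_2^*y=a$, the exponent of $d$ in $y$ is $1$. So $y$ divides $x$ on $Z$. Pulling back along $f_1$, we find that $a^2$ divides $ab$, a contradiction.
\end{proof}

\subsection{A degeneration which is not semi-abelian}

Let $S=\Spec\bb C[[x,y,z]]$ and $U=\{xyz\ne0\}$. Pull $J$ back along $(\ell_1,\ell_2)=(x,y)$, and let $A/U$ be its quadratic twist by $\sqrt z$.

\begin{proposition}\label{prop:ex2}
The elliptic curve $A/U$ has no universal N\'eron-model-admitting morphism.
\end{proposition}
\begin{proof}
Put $T=\Spec\bb C[[x,y]]$, and let $f_1,f_2\colon T\to S$ be given by $z=x$ and by $z=y$. We first show that $f_1$ is N\'eron-model-admitting, using Edixhoven's method of tame descent \cite{Edi}. The case of $f_2$ is symmetric.

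Let $T'=\Spec\bb C[[\sqrt x,y]]$, with involution $\kappa$ over $T$. By \cite[theorem 1.1 and \S\S1.2--1.3]{HMOP}, $J$ extends to a smooth, possibly non-separated, group algebraic space $N'/T'$ with the N\'eron mapping property. Its component group $\Phi'$ is the strict tropical jacobian, and the preimage $N''\subseteq N'$ of the torsion of $\Phi'$ is a separated open subgroup. Away from the origin the stalks of $\Phi'$ are finite. On the stalk at the origin $\kappa$ acts trivially, since it acts trivially on the dual graph and on the characteristic monoid.

Let $N$ be the fixed locus of $-\kappa$ on the Weil restriction of $N''$ to $T$. It is a separated group algebraic space extending $f_1^*A$, and it is smooth because $2$ is invertible. Let $W\to T$ be smooth. A point of $A(W_U)$ extends uniquely to an anti-invariant point of $N'(W\times_TT')$. Over the origin its class in $\Phi'$ is both invariant and anti-invariant, hence torsion. So the point lies in $N''$, and $N$ is a N\'eron model.

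The maps $f_1$ and $f_2$ are linked by the trait $x=y=z=t$. If a universal morphism exists, Lemma \ref{lem:linked} gives local lifts $T\to Z$ of both. Either lift shows that $x,y$ are part of a regular system of parameters on $Z$, so that $(x,y)$ is a prime ideal.

Suppose that $z\notin(x,y)$. On the strict localisation of $Z$ at this prime, $z$ is the square of a unit. So $J$ has a N\'eron model there, which contradicts \eqref{eq:one}. Hence $z=\lambda x+\lambda'y$ on $Z$. Pulling back along the lift of $f_1$ shows that $\lambda$ is a unit, and pulling back along the lift of $f_2$ shows that it is not.
\end{proof}

\end{document}
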